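\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\core}{\sqsubseteq}
\newcommand{\Ack}{\operatorname{Ack}}

\title{The range and the constant of the pumping-like lemma\\
for languages over infinite alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Danieli proved a pumping-like lemma for one-register alternating
finite-memory automata that test letters for equality. We determine all
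homogeneous structures with finitely many relations to which it extends.
The lemma holds, with an automorphism in place of the permutation and with a
computable constant, exactly when the structure is monadically NIP. This
covers the dense linear order. Over every other such structure, some
one-register automaton has a non-semilinear set of word lengths.

We also prove a pumping lemma for one-clock alternating timed automata, whose
length sets are therefore effectively semilinear. For equality tests, we show
that the best pumping constant for $n$ states is the value of the Ackermann
function at $(1+o(1))2^n$.
\end{abstract}

\section{Introduction}

\emph{Finite-memory automata}~\cite{KF} read words over an infinite alphabet
and keep finitely many letters in registers. A pumping lemma for them must
allow the repeated factor to be renamed. For nondeterministic automata, such
lemmas appear in~\cite{NTS,Dan}, and their constants are studied
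in~\cite{Dan26}.

Alternating automata with one register are closed under Boolean operations
and have a decidable emptiness problem~\cite{DL}. Danieli~\cite{Dan} showed
that a long word accepted by such an automaton can be pumped near its end, the
successive copies being renamed by the powers of one permutation. He deduced
that the set of accepted lengths is semilinear.

These results concern equality tests only. Letters often carry more structure,
such as an order, and automata over homogeneous structures provide a general
model for this situation~\cite{BKL}. Emptiness of one-register alternating
automata is known to remain decidable under a well-quasi-ordering
hypothesis~\cite{BBKL}. Danieli asked whether his results extend to arbitrary
orbit-finite alphabets, in particular to $(\Q,<)$. He also left open whether
one-clock alternating timed automata have semilinear length sets.

Our main result answers the first question for all homogeneous structures with
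finitely many relations. Pumping and semilinearity hold over the same
structures, namely the \emph{monadically NIP} ones. We answer the second
question positively. Finally, for equality tests, the pumping constant was
placed in~\cite{Dan} at level $2^n-1$ of the fast-growing hierarchy, where $n$
is the number of states, and was observed not to be primitive recursive. We
prove an asymptotically matching lower bound on this level.

As in~\cite{Dan}, we read words backwards. We compare suffixes by
self-embeddings of the whole alphabet, and only afterwards turn an embedding
into an automorphism. For this we need a well-quasi-order on \emph{infinite}
coloured structures. The link between monadic NIP and well-quasi-ordering was
conjectured by Braunfeld and Laskowski~\cite{BL}, whose characterizations we
use, and we prove the form of it that we need. Its closest relatives are the
results on graphs in~\cite{DMT,DuLo}. The tools for this step are adapted from
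the theory of width parameters~\cite{RS,Tho,GGW,OS,Lag}.

Sections~\ref{s:alph} and~\ref{s:aut} define the alphabets and the automata.
Section~\ref{s:main} states the pumping lemma and the bounds on its constant,
and Section~\ref{s:app} treats semilinearity and timed automata. The lemma is
proved in Section~\ref{s:proof}, its converse in Section~\ref{s:conv}, and the
bounds in Section~\ref{s:const}. Section~\ref{s:rem} contains closing remarks.

\section{Structured alphabets}\label{s:alph}

The following conventions apply throughout.
\begin{itemize}
\item $\A$ is a countably infinite structure with a finite relational
signature. Its elements are \emph{atoms}. It is \emph{homogeneous}: every
isomorphism between finite substructures extends to an automorphism.
Consequently $\A$ eliminates quantifiers, has finitely many types of tuples of
each length, and is the only countable model of its theory~\cite{Hod}.
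\item We write $\bar x\equiv\bar y$ if the two tuples have the same type, and
$U^c$ for the complement of $U$.
\item The integer $r\ge2$ bounds the arities of the relations. A tuple is
\emph{short} if its length is between $0$ and $r$.
\item A \emph{coloured set} is a subset of $\A$ with a map to a fixed finite
set of colours. Embeddings preserve colours, relations, and negated relations.
A colouring of all of $\A$ is \emph{definable} if, for some tuple $\bar g$, the
colour of $x$ is a function $\chi(x,\bar g)$ of the type of $x\bar g$.
\item A sequence of tuples is \emph{indiscernible over} $C$ if any two of its
increasing finite subsequences of equal length have the same type over $C$.
\end{itemize}

The structure $\A$ is \emph{monadically NIP} if no expansion of a model of its
theory by unary predicates has the independence property. We use this notion
only through the following result.

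\begin{fact}[{\cite[Theorem~1.1]{BL}}, with the corrigenda]\label{f:BL}
If $\A$ is monadically NIP, then the following hold for $\Q$-indexed
indiscernible sequences of tuples in any model of its theory.
\begin{itemize}
\item[(T)] A sequence that is indiscernible over each element of a set $C$ is
indiscernible over $C$.
\item[(D)] If each of two sequences is indiscernible over the other, then, for
every element $b$, one of them is indiscernible over $b$.
\end{itemize}
If $\A$ is not monadically NIP, then there are a formula $\phi$ and, in some
model, tuples $\bar a_i,\bar b_j$ and elements $c_{ij}$ $(i,j\in\Q)$ such that
$\phi(\bar a_i,\bar b_j,c_{kl})$ holds exactly when $(i,j)=(k,l)$.
\end{fact}

Property (T) is endless indiscernible triviality, (D) is dp-minimality, and the
last configuration is called coding on tuples.

\section{Alternating finite-memory automata}\label{s:aut}

An input alphabet has the form $\Sigma=H\times\A^d$, where $H$ is a finite set
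of \emph{labels}. Every orbit-finite alphabet is an equivariant image of a union
of orbits of such a set, so this loses no generality. Maps on atoms act on words
coordinatewise.

\begin{definition}\label{d:aut}
A \emph{one-register alternating automaton} over $\A$, briefly an
\emph{automaton}, is a system
$\bA=\langle\Sigma,S,s_0,F,\Delta,\theta_0,\mu\rangle$. Here $S$ is a finite set
of states, $s_0\in S$, $F\subseteq S$, $\Delta\subset\A$ is a finite set of
constants, and $\theta_0\in\Delta$ is the initial register value. To a state, a
label, and the type over $\Delta$ of a tuple $x_0x_1\cdots x_d$, the function
$\mu$ assigns a positive Boolean combination of pairs
$(s',i)\in S\times\{0,\ldots,d\}$.

The \emph{profile} $P_\omega:\A\to2^S$ of a word $\omega$ is defined recursively.
For the empty word it is constantly $F$. If
$\omega=(h,x_1,\ldots,x_d)\omega'$, then $s\in P_\omega(x_0)$ when the formula
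assigned to $s$, $h$, and $x_0\cdots x_d$ is true, with $(s',i)$ read as
$s'\in P_{\omega'}(x_i)$. The accepted language is
$L(\bA)=\{\omega:s_0\in P_\omega(\theta_0)\}$, and $|L(\bA)|$ is the set of
lengths of its words.
\end{definition}

Thus $P_\omega(x)$ consists of the states from which $\omega$ is accepted with
$x$ in the register. The automata of~\cite{Dan} arise when $\A$ is a pure set and
$|H|=d=1$, after the initial register value is added to the constants.

\begin{proposition}\label{p:transfer}
Let $\iota:\A\to\A$ be an embedding that fixes $\Delta$ pointwise, and suppose
that $P_{\omega'}\circ\iota=P_\omega$. Then, for every word $\pi$,
\[
\pi\omega\in L(\bA)\iff\iota(\pi)\omega'\in L(\bA).
\]
In particular, every such embedding maps $L(\bA)$ into itself.
\end{proposition}

\begin{proof}
Since $\iota$ preserves types over $\Delta$, induction on $|\pi|$ gives
$P_{\iota(\pi)\omega'}\circ\iota=P_{\pi\omega}$. Evaluate at $\theta_0$. For the
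last assertion, take $\omega$ and $\omega'$ empty.
\end{proof}

\section{Pumping lemma over structured alphabets}\label{s:main}

\begin{theorem}\label{t:main}
The following conditions on $\A$ are equivalent.
\begin{itemize}
\item[(a)] For every automaton $\bA$ over $\A$ there is a constant $N$ with the
following property. For every $\sigma\in L(\bA)$ longer than $N$, there are a
decomposition $\sigma=\tau\upsilon\varphi$ with $|\upsilon|>0$ and
$|\upsilon\varphi|\le N$, and an automorphism $\alpha$ of $\A$ fixing $\Delta$
pointwise, such that
\begin{equation}\label{e:pump}
\tau\,\upsilon\,\alpha(\upsilon)\cdots\alpha^k(\upsilon)\,\alpha^k(\varphi)
\in L(\bA)\qquad\text{for all }k\ge1.
\end{equation}
\item[(b)] For every automaton $\bA$ over $\A$, the set $|L(\bA)|$ is semilinear.
\item[(c)] $\A$ is monadically NIP.
\item[(d)] For every finite set of colours, the finite coloured sets are
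well-quasi-ordered by embeddability.
\end{itemize}
For each $\A$ satisfying these conditions, $N$ is computable from $\bA$.
\end{theorem}

\begin{example}
For a pure set, (d) is Dickson's lemma, and we recover the pumping lemma
of~\cite{Dan}. For $(\Q,<)$, it is Higman's lemma~\cite{Hig}, so pumping is
possible with an order-preserving bijection. Higman's lemma also gives (d) for
the dense cyclic order and for an equivalence relation with infinitely many
infinite classes. Cycles violate (d) in the random graph, and crowns violate it
in the generic partial order. Over these two structures the pumping lemma is
false.
\end{example}

\subsection{The constant for equality tests}

Let $N(n)$ be the least constant for which the pumping lemma of~\cite{Dan} holds
for all $n$-state automata in the model of that paper. Put $A_1(x)=2x$ and
$A_{k+1}(x)=A_k^x(x)$, where the exponent denotes iteration, and let
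$\Ack(k)=A_k(2)$.

\begin{theorem}\label{t:const}
For all $n\ge21$,
\[
\Ack\bigl(2^n-\lceil2^{3n/4+5}\rceil\bigr)\le N(n)\le\Ack(2^n+3).
\]
\end{theorem}

The lower bound applies to every valid pumping constant, however it is obtained.

\section{Some applications}\label{s:app}

\subsection{Semi-linearity}\label{s:semi}

The implication (a)$\Rightarrow$(b) is proved as in~\cite{Dan}. If
$n\in|L(\bA)|$ and $n>N$, then pumping gives $n+N!\in|L(\bA)|$. Above $N$, each
residue class modulo $N!$ therefore meets $|L(\bA)|$ in the empty set or in an
arithmetic progression. Given $N$, emptiness tests for $L(\bA)$ restricted by
regular conditions on length find these progressions and the lengths up to $N$.

\begin{corollary}
If $\A$ is monadically NIP, then $|L(\bA)|$ is effectively semilinear.
\end{corollary}

\begin{proof}
It remains to decide emptiness, for which we recall the usual
argument~\cite{DL,BBKL}. A run is a sequence of finite sets of configurations.
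Each of these is a finite coloured set, in which we include and mark the
constants. If an earlier set embeds into a later one, homogeneity lets us replay
the rest of the run from the earlier set, and the word becomes shorter. By (d)
and K\"onig's lemma, there are finitely many orbits of runs without such a pair.
They can be enumerated by Lemma~\ref{l:bounded} below.
\end{proof}

\subsection{Timed automata}

A \emph{one-clock alternating timed automaton}~\cite{LW} reads words
$(h_1,t_1)\cdots(h_n,t_n)$ of labels and nonnegative delays. It is defined as in
Definition~\ref{d:aut}, with a clock in place of the register. The clock starts
at $0$, grows by each delay, and is compared with the integers up to some $c$.
Each successor either keeps it or resets it. The method of
Proposition~\ref{p:transfer} applies directly, without a translation into
register automata.

\begin{theorem}\label{t:timed}
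For every one-clock alternating timed automaton there is a computable $N$ with
the following property. The label sequence of any accepted word longer than $N$
can be written as $uvw$, with $|v|>0$ and $|vw|\le N$, so that each $uv^kw$,
$k\ge1$, is the label sequence of an accepted word. The set of accepted lengths
is effectively semilinear.
\end{theorem}

\begin{proof}
Let $P_\omega(x)$ be the set of states from which $\omega$ is accepted with clock
value $x\ge0$. It is constant for $x>c$, and so is determined by the function
\[
f\longmapsto\bigl(P_\omega(f),P_\omega(f+1),\ldots,P_\omega(f+c+1)\bigr),
\qquad f\in[0,1).
\]
Cut $[0,1)$ at the fractional parts of the numbers $-(t_1+\cdots+t_j)$, where the
$t_i$ are the delays of $\omega$. This gives at most $|\omega|+1$ intervals
$[p,p')$, and the function is constant in the interior of each. Encode an
interval by the values at $p$ and in its interior, and mark the first interval.
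We obtain a \emph{code} of $\omega$, a word of length at most $|\omega|+1$ over a
fixed finite alphabet.

Consider sequences of codes in which the $i$th code has length at most $i+1$ and
no code is a subsequence of a later one. By the lemmas of Higman and K\"onig they
form a finite tree, whose height can be computed. So we can compute $N$ such that
every word longer than $N$ has the form $\tau\upsilon\varphi$, where
$|\upsilon|>0$, $|\upsilon\varphi|\le N$, and the code of $\varphi$ is a
subsequence of the code of $\upsilon\varphi$. Map each interval of $\varphi$
affinely onto the matching interval of $\upsilon\varphi$, and extend this map by
$\iota(x+1)=\iota(x)+1$. Then $\iota$ is strictly increasing, $\iota(0)=0$, and
$P_{\upsilon\varphi}\circ\iota=P_\varphi$.

For a timed word $\pi$ of length $m$, let $y_0\ge\cdots\ge y_m=0$ be the times
that remain until its end, measured from its start and from each of its events.
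Let $\iota(\pi)$ have the same labels and remaining times $\iota(y_i)$. A clock
reset at event $i$ shows $y_i-y_j$ at event $j$, and this number compares with
every integer as $\iota(y_i)-\iota(y_j)$ does. At the ends of the two words, the
clock shows $y_i$ and $\iota(y_i)$. By backward induction on $j$, the word
$\pi\varphi$ is accepted if and only if $\iota(\pi)\upsilon\varphi$ is.

Start from $\pi=\tau\upsilon$ and iterate. Each step inserts one more copy of the
labels of $\upsilon$. Emptiness is decidable for these automata~\cite{LW}, so
Section~\ref{s:semi} gives the last assertion.
\end{proof}

\section{Proof of the pumping lemma}\label{s:proof}

In this section $\A$ is monadically NIP. We prove (a), (d), and the computability
of $N$ in five steps.
\begin{enumerate}
\item We show that every large finite set is divided by a cut across which little
information passes.
\item We arrange such cuts into trees in which certain nested pieces are
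interchangeable.
\item We deduce that definable colourings, and hence profiles, are
well-quasi-ordered.
\item We show that embeddability between definable colourings is decidable.
\item We turn an embedding between the profiles of two suffixes into the
automorphism $\alpha$.
\end{enumerate}

\subsection{Cuts of finite rank}

\begin{definition}
For disjoint sets $A,B$, consider the matrix whose rows are the short tuples
$\bar x$ from $A$ and whose columns are the short tuples $\bar y$ from $B$. Its
entry at $(\bar x,\bar y)$ consists of the length of $\bar x$ and the type of
$\bar x\bar y$. Let $\rho(A,B)$ be the number of distinct rows plus the number of
distinct columns. The \emph{rank} of $U$ is $\rho(U)=\rho(U,U^c)=\rho(U^c)$.

A subset $W$ of $U$ is a \emph{core} of $U$, written $W\core U$, if every short
tuple from $U$ has the same type over $U^c$ as some tuple from $W$. A pair
$(A,B)$ \emph{pins} $U$ if $A\core U$ and $B\core U^c$.
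\end{definition}

Two rows are equal exactly when the tuples have the same type over $B$. So a core
is a subset that supplies all the rows. There are finitely many possible entries,
and hence the number of distinct rows bounds the number of distinct columns, and
conversely. It follows that the rank of $U$ is bounded in terms of the size of
any core of $U$ or of $U^c$. A set of rank at most $K$ is pinned by two sets of
size at most $rK$. We identify finite cores with tuples enumerating them.

\begin{lemma}\label{l:core}
Cores have the following properties.
\begin{itemize}
\item[(C1)] The relation $\core$ is transitive. If $W\core U$ and
$W\subseteq V\subseteq U$, then $V\core U$.
\item[(C2)] If $W\core U$, then $W\cup(T\setminus U)\core U\cup T$. In
particular, $T\core U\cup T$ if $W\subseteq T$.
\item[(C3)] If $B\core U^c$, then short tuples from $U$ with the same type over
$B$ have the same type over $U^c$.
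\item[(C4)] Let $\rho(U)$ be finite. If $A\subseteq U$ and $B\subseteq U^c$, then
$\rho(A,B)\le\rho(U)$, with equality exactly when $(A,B)$ pins $U$. If
$U\core V$, then $\rho(V)\le\rho(U)$, with equality exactly when $V^c\core U^c$.
\item[(C5)] If $(A,B)$ pins $Z$, $T\cap B=\emptyset$, and $T\cap Z\core T$, then
$(A,B)$ pins $Z\cup T$. Dually, if $T\cap A=\emptyset$ and
$T\setminus Z\core T$, then $(A,B)$ pins $Z\setminus T$.
\item[(C6)] Let $(\bar a,\bar b)$ pin $U$ and let $(\bar a',\bar b')$ pin $U'$.
Let $\bar x,\bar x'$ be tuples from $U,U'$, and $\bar y,\bar y'$ tuples from
their complements. If $\bar a\bar b\equiv\bar a'\bar b'$,
$\bar x\bar b\equiv\bar x'\bar b'$, and $\bar a\bar y\equiv\bar a'\bar y'$, then
$\bar x\bar y\equiv\bar x'\bar y'$.
\end{itemize}
\end{lemma}

\begin{proof}
(C1) is immediate. For (C2), replace the part of a tuple that lies in $U$ by a
tuple from $W$. (C3) holds because $B$ supplies all the columns. The first part
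of (C4) says that a submatrix has the full count exactly when it meets every
class of equal rows and every class of equal columns. The second part follows,
since $\rho(V)=\rho(U,V^c)$.

In (C5), we have $A\core Z\core Z\cup T$ by (C2). A short tuple outside $Z\cup T$
has the same type over $Z$ as a tuple from $B$. By (C3), the two have the same
type over $Z\cup T$.

In (C6), we may assume that $\bar x$ is short. Choose $\bar u$ from $\bar a$ with
the same type as $\bar x$ over $U^c$, and let $\bar u'$ be the corresponding
tuple from $\bar a'$. Then
$\bar x'\bar b'\equiv\bar x\bar b\equiv\bar u\bar b\equiv\bar u'\bar b'$. By (C3),
$\bar x\bar y\equiv\bar u\bar y\equiv\bar u'\bar y'\equiv\bar x'\bar y'$.
\end{proof}

Call a finite set $W$ \emph{divisible} if some $Z\subseteq\A$ is pinned by a pair
$(A,B)$ with $|A|<|W\cap Z|$ and $|B|<|W\setminus Z|$.

\begin{lemma}\label{l:div}
There is a $k$ such that every set of $k$ atoms is divisible.
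\end{lemma}

\begin{proof}
Suppose not. Divisibility depends only on the type of $W$ and passes to
supersets. Work in a sufficiently saturated and homogeneous elementary extension.
By Ramsey's theorem and compactness, there is an indiscernible sequence $I+I'$ of
distinct elements, indexed by $\Q+\Q$, no finite subset of which has the type of
a divisible set. Let
\[
Z=\{b:I\text{ is not indiscernible over }b\}.
\]
Then $I\subseteq Z$ and $I'\subseteq Z^c$. We claim that $Z$ has finite rank.

Otherwise there are infinitely many distinct columns of one length. Choose a row
$\bar b_0$ on which they do not all agree, keep an infinite class on which it is
constant, and choose a column $\bar c_0$ with a different entry. Repeating this
inside the class gives $\bar b_j$ from $Z$ and $\bar c_j$ from $Z^c$ with
\begin{equation}\label{e:diag}
\bar b_j\bar c_j\not\equiv\bar b_j\bar c_l\qquad(j<l).
\end{equation}
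We may assume that the $\bar b_j$ have equal lengths. By (T), $I$ is
indiscernible over the set $C$ of entries of all the $\bar c_j$. A failure of
indiscernibility is witnessed by an atomic formula, and hence by at most $2r$
terms of $I$. So some $2r^2$ terms witness it for every entry of $\bar b_j$. Move
each $\bar b_j$ by an automorphism fixing $C$, so that these terms become the
same for all $j$. This preserves~\eqref{e:diag}.

By Ramsey's theorem and compactness, we may now assume that $(\bar b_j\bar c_j)$
is indexed by $\Q$ and indiscernible over $I$. Then each of $I$ and
$J=(\bar c_j)$ is indiscernible over the other, and all entries of $\bar b_0$
still lie in $Z$. By~\eqref{e:diag} and (T), $J$ is not indiscernible over some
entry of $\bar b_0$. This contradicts (D) and proves the claim.

So a pair $(A,B)$ of finite sets pins $Z$. Let $W$ consist of $|A|+1$ terms of $I$
and $|B|+1$ terms of $I'$. A countable elementary substructure containing
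$A\cup B\cup W$ is isomorphic to $\A$. The trace of $Z$ on it shows that $W$ is
divisible, a contradiction.
\end{proof}

\begin{lemma}\label{l:chain}
For every $K$ there is an $n$ with the following property. If
$U_1\subseteq\cdots\subseteq U_n\subseteq\A$ have rank at most $K$, then for some
$i<j$ the pair $(U_i,U_j^c)$ pins a subset of $\A$.
\end{lemma}

\begin{proof}
Suppose that there are arbitrarily long counterexamples. In each, pin $U_i$ by
sets $A_i,B_i$ of size at most $rK$. If $i<j$ and $(A_i,B_j)$ pinned a set $Z$,
then by (C5) it would pin $(Z\cup U_i)\cap U_j$, and by (C1) so would
$(U_i,U_j^c)$. Hence $(A_i,B_j)$ pins no subset of $\A$.

By homogeneity, this last property depends only on the isomorphism type of
$(A_i,B_j)$, so it is first-order. Name the sets $U_i,A_i,B_i$ by unary
predicates. Compactness gives a countable model with such a chain indexed by
$\Q$, and we may identify this model with $\A$.

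For an atom $x$, let $\xi(x)=\inf\{i:x\in U_i\}$. Choose a real number $\xi$
different from these countably many values, and put $Z=\{x:\xi(x)<\xi\}$. Every
finite subset of $Z$ lies in some $U_i$ with $i<\xi$, and every finite subset of
$Z^c$ lies in some $U_j^c$ with $j>\xi$. Thus every finite submatrix for $Z$ is a
submatrix for some $U_i$, and $\rho(Z)\le K$. So $Z$ and $Z^c$ have finite cores.
For suitable $i<\xi<j$, (C1) gives $A_i\core U_i\core Z$ and
$B_j\core U_j^c\core Z^c$. Then $(A_i,B_j)$ pins $Z$, a contradiction.
\end{proof}

\subsection{Linked decompositions}

\begin{definition}
A \emph{decomposition} of a finite $X\subseteq\A$ is a finite rooted tree, with at
most two children per node, whose nodes $t$ carry nonempty \emph{pieces}
$U_t\subseteq\A$. The piece of the root is $\A$, the piece of an inner node is
partitioned by those of its children, and the piece of a leaf contains at most one
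element of $X$. The rank of a node is that of its piece.

Sets $U\subseteq V$ are \emph{parallel} if $U\core V$ and $V^c\core U^c$. Given
integer \emph{priorities} on the nodes, a node is \emph{linked} to an ancestor,
possibly itself, if they have the same priority and no node between them has a
smaller one.
\end{definition}

For nested sets of equal finite rank, either condition in the definition of
parallel sets implies the other, by (C4). By (C1), being parallel is therefore an
equivalence relation with convex classes on any chain of sets of equal finite rank.

\begin{lemma}\label{l:dec}
There are constants $K,K'$ such that every finite $X\subseteq\A$ has a
decomposition with ranks at most $K$ and priorities in $\{0,\ldots,K'\}$ in which
linked nodes have parallel pieces.
\end{lemma}

\begin{proof}
\emph{Bounding the ranks.} We split greedily, as in~\cite{OS}. Take $k$ from
Lemma~\ref{l:div}. With each piece $U$ that has at least two elements of $X$, we
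keep a core $W\core U^c$ of size at most $k$. At the root, $W=\emptyset$. If
$|W|<k$, split off a singleton $\{x\}\subseteq U\cap X$. By (C2), $W\cup\{x\}$
serves for the rest. If $|W|=k$, take $Z,A,B$ witnessing that $W$ is divisible,
and split $U$ into $U\cap Z$ and $U\setminus Z$, omitting an empty part. By (C2),
\[
B\cup(W\cap Z)\core W\cup Z^c\core(U\cap Z)^c,
\]
and the first set is smaller than $W$. The case of $U\setminus Z$ is symmetric.
The pair $(|U\cap X|,|W|)$ decreases lexicographically, so the process ends. All
ranks are bounded by a constant $K$.

\emph{An exchange argument.} We adapt the arguments of~\cite{Tho,GGW}. Let $G_m$ be
the subgraph induced by the nodes of rank at least $m$, and let $\|G_m\|$ count its
nodes and edges. Among decompositions with ranks at most $K$, choose one that
minimizes $(\|G_K\|,\ldots,\|G_0\|)$ lexicographically. We claim:
\begin{quote}
$(*)$ Let $p$ be a proper ancestor of $q$. Suppose that both have rank $h$ and no
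node between them has smaller rank. If $(U_q,U_p^c)$ pins a set, then $U_q$ and
$U_p$ are parallel.
\end{quote}
Every set pinned by this pair has rank $z=\rho(U_q,U_p^c)\le h$. If $z=h$, the claim
follows from (C4). Suppose that $z<h$. A \emph{side node} is a descendant of $p$
incomparable with $q$. Choose a pinned set $Z$ that splits as few pieces of side
nodes as possible.

Build a new decomposition from two copies of the path from $p$ to $q$ and of the
side nodes. A path node with piece $U$ gets $U\cup Z$ in the upper copy and
$U\cap Z$ in the lower copy. A side node with piece $T$ gets $T\setminus Z$ and
$T\cap Z$, respectively. The upper $p$ takes the place of $p$. The lower $p$ becomes
the only child of the upper $q$; both have piece $Z$. The children of $q$ are
attached to the lower $q$. All other nodes keep their single copy, and nodes with
empty pieces are deleted.

We check that no copy has larger rank than its original, and that, if one of two
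copies has the rank of the original, the other has rank at most $z$.

For a path node, $U_q\subseteq U$ and (C2) give $U\core U\cup Z$. So
$\rho(U\cup Z)\le\rho(U)$ by (C4). In case of equality, $U^c\cap Z^c\core U^c$. Then
$Z^c\core(U\cap Z)^c$ by (C2), and $\rho(U\cap Z)\le z$. Taking complements gives the
same statements with the two copies interchanged.

For a side node, $U_p^c\subseteq T^c$ and (C2) give $T^c\core(T\cap Z)^c$. So
$\rho(T\cap Z)\le\rho(T)$. In case of equality, $T\cap Z\core T$, and $Z\cup T$ is
pinned by (C5). If $Z$ splits $T$, then $Z\cup T$ splits fewer side pieces, because
any two pieces are nested or disjoint. This contradicts the choice of $Z$. The copy
$T\setminus Z$ is treated symmetrically. Thus, if a side node has two copies, both
have smaller rank.

Let $G'_m$ refer to the new decomposition. For $m\ge h$, sending copies to originals
is a graph homomorphism $G'_m\to G_m$. It is not an isomorphism for $m=h$: the nodes
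$p,q$ are connected in $G_h$, while their preimages are separated by the nodes with
piece $Z$. Take the largest $m$ for which it is not an isomorphism. If two copies of
a node of rank $m'$ were in $G'_m$, both would have rank above $z$, and hence below
$m'$. Then $m'>m$ and $G'_{m'}\to G_{m'}$ would not be onto. So $G'_m\to G_m$ is
injective, and $\|G'_m\|<\|G_m\|$. This contradicts minimality and proves $(*)$.

\emph{Priorities.} For a node $t$ of rank $h$, consider its ancestors of rank $h$,
including $t$, that are not separated from $t$ by a node of smaller rank. Let $c(t)$
be the number of classes of parallel sets among their pieces. By $(*)$, $c(t)$ is
less than the number $n$ of Lemma~\ref{l:chain}. Give $t$ the priority $hn+c(t)$.
If $t$ is linked to $s$, then $s$ is one of these ancestors and $c(s)=c(t)$. Since
the classes are convex, $U_t$ and $U_s$ are parallel.
\end{proof}

\subsection{Comparison of colourings}

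We recall some facts about better-quasi-orders; see~\cite{Sim}. An \emph{array} in a
quasi-order $(Q,\preceq)$ is a Borel map $f$ from the infinite subsets of some
infinite subset of $\N$ to the discrete space $Q$. It is \emph{bad} if
$f(D)\not\preceq f(D\setminus\{\min D\})$ for all $D$. We use two results.
\begin{itemize}
\item The Galvin--Prikry theorem: a Borel map with finitely many values becomes
constant after passing to the subsets of a suitable infinite set.
\item Nash-Williams' minimal bad array lemma: let $\le'$ be a well-founded partial
order contained in $\preceq$. For every bad $g$, there is a bad $h\le'g$ such that no
bad array satisfies $h'<'h$.
\end{itemize}
Relations between arrays are meant pointwise, on the domain of the first array, which
must be contained in that of the second.

\begin{lemma}\label{l:wqo}
Fix a finite set of colours. There is no bad array of finite coloured sets. In
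particular, (d) holds. Moreover, the definable colourings of $\A$ are
well-quasi-ordered by embeddability.
\end{lemma}

\begin{proof}
Choose a decomposition from Lemma~\ref{l:dec} for each finite coloured set $X$, and
order the children of every node. Let $Q$ be the set of all their nodes, and put
$X_t=X\cap U_t$. Pin $U_t$ by tuples $(\bar a_t,\bar b_t)$ of length at most $rK$.
Since linked pieces are parallel, we may choose $\bar b_t$ at the highest ancestor
linked to $t$. Then linked nodes have the same $\bar b_t$.

Write $t\preceq s$ if some partial isomorphism sends $\bar b_t$ to $\bar b_s$ and
embeds the coloured set $X_t$ into $X_s$. On roots, this is embeddability. Write
$t\le's$ if $t$ is linked to its ancestor $s$. This is a well-founded partial order
contained in $\preceq$.

The \emph{shape} of a leaf $t$ is the isomorphism type of $(\bar b_t,X_t)$, with its
colour. The shape of an inner node $t$ records the number of children, and the lengths
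and joint type of $\bar b_t$ and of the tuples $\bar a_{t_i},\bar b_{t_i}$ of its
children $t_i$. There are finitely many shapes.

If $t,s$ have the same shape and $t_i\preceq s_i$ for all children, then $t\preceq s$.
This is clear for leaves. For two children, let $\bar x_i$ enumerate $X_{t_i}$, and let
$\bar x_i'$ be its image. Applying (C6) to the first children gives
$\bar x_0\bar a_{t_1}\bar b_t\equiv\bar x_0'\bar a_{s_1}\bar b_s$. Applying it to the
second children then gives
$\bar x_1\bar x_0\bar b_t\equiv\bar x_1'\bar x_0'\bar b_s$. For one child, one
application suffices.

It follows that every bad array $f$ in $Q$ has a bad array of children. Indeed, first
make the shape of $f(D)$ constant. For each $D$, some pair of corresponding children of
$f(D)$ and $f(D\setminus\{\min D\})$ is then not related by $\preceq$. Make the
position of the first such pair constant.

We now argue as in the lemma on trees of~\cite{RS,GGW}. A \emph{$k$-exit} of $t$ is the
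first node of priority less than $k$ on some downward path from $t$; it may be $t$
itself. A bad array is \emph{$k$-stable} if it has no bad array of $k$-exits. Every bad
array is $0$-stable, and none is $(K'+1)$-stable.

Suppose that $Q$ has a bad array. Let $k$ be largest such that some bad array $f$ is
$k$-stable. Then $f$ has a bad array $g$ of $(k+1)$-exits, which we may take to have
constant priority. By $k$-stability, this priority is $k$. Take a minimal bad $h\le'g$,
a bad array of children of $h$, and a bad array $h'$ of $(k+1)$-exits of the latter,
again of constant priority. On the path from $f(D)$ to $h'(D)$, all nodes before
$h'(D)$ have priority at least $k$. If $h'$ has priority less than $k$, then $f$ is not
$k$-stable. If it has priority $k$, then $h'<'h$. Both are impossible, which proves the
first assertion.

Now let $\beta_0,\beta_1,\ldots$ be definable colourings. Suppose that for all $i<j$
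some finite part $X_{ij}$ of $(\A,\beta_i)$ does not embed into $(\A,\beta_j)$. Then
$X_{ij}$ does not embed into any $X_{jl}$, so $\{i<j<\cdots\}\mapsto X_{ij}$ is a bad
array. Hence, for some $i<j$, every finite part of $(\A,\beta_i)$ embeds into
$(\A,\beta_j)$. Let $\bar g$ be the parameters of $\beta_j$. By compactness,
$(\A,\beta_i)$ embeds into a countable model of the theory of $(\A,\bar g)$, coloured by
the definition of $\beta_j$. That model is isomorphic to $(\A,\bar g)$.
\end{proof}

\subsection{Deciding the comparison}

The next lemma is of the kind first proved by Pouzet~\cite{Pou}.

\begin{lemma}\label{l:bounded}
There is an $s\ge r$ such that a finite structure embeds into $\A$ whenever all its
substructures of size at most $s$ do. In particular, the types of tuples of any given
length can be listed effectively.
\end{lemma}

\begin{proof}
Let $Y$ be a minimal structure that does not embed into $\A$, with distinct elements
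$z,x_1,\ldots,x_r$. Identify $X=Y\setminus\{z\}$ with a subset of $\A$. By homogeneity,
there are atoms $z_i$ such that $z\mapsto z_i$ extends the identity on
$X\setminus\{x_i\}$ to an embedding of $Y\setminus\{x_i\}$. Colour
$X\cup\{z_1,\ldots,z_r\}$ so as to mark $X$, each $x_i$, and each $z_i$. Every atomic
statement about $Y$ omits one of $z,x_1,\ldots,x_r$. So an embedding between two such
coloured sets induces an embedding between the corresponding structures $Y$, which must
be onto by minimality. By (d), their sizes are bounded.
\end{proof}

\begin{lemma}\label{l:decide}
Given definable colourings $\beta,\beta'$, it is decidable whether $(\A,\beta)$ embeds
into $(\A,\beta')$.
\end{lemma}

\begin{proof}
As we have seen, it suffices to compare finite parts. Let $\beta'(x)=\chi(x,\bar g_0)$.
A \emph{solution} of a finite coloured set $Y$ is a tuple $\bar g\equiv\bar g_0$ such
that every $y\in Y$ has colour $\chi(y,\bar g)$. By homogeneity, $Y$ embeds into
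$(\A,\beta')$ exactly when it has a solution. This is decidable by
Lemma~\ref{l:bounded}, and similarly for $\beta$. So we only need to compute a bound on
the size of a minimal $Y$ without a solution. As in~\cite{Lag}, we use a long chain of
linked nodes.

\emph{Finding a chain.} Decompose $Y$ by Lemma~\ref{l:dec}. On some downward path,
$|Y\cap U_t|$ drops at least $\log_2|Y|$ times. Given $n$, put $d_0=1$ and
$d_p=(n+1)(d_{p-1}+2)$. A path with at most $p$ priorities and at least $d_p$ drops
contains $n+1$ pairwise linked nodes separated by drops. To see this, cut it at the
nodes of least priority. If at least $n+2$ segments contain a drop, we are done.
Otherwise, apply induction to the interior of a segment with the most drops.

Thus, if $|Y|$ exceeds a bound computable from $n$, there is a chain of $n+1$ sets, all
pinned by one pair $(\bar a,\bar b)$ of bounded length, whose successive differences all
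meet $Y$. The \emph{kind} of a set is the collection of types over $\bar a\bar b$ of its
$s$-tuples, where the types also record which entries lie in $Y$ and with which colours.
Let $e$ be a computable bound on the number of these types, and take
$m=|\bar g_0|+3$ and $n=m^e$. Divide the differences into $m$ equal consecutive groups.
If the union of some group has a smaller kind than the union of all, repeat inside that
group. This happens fewer than $e$ times. We obtain pinned sets
$U_0\subseteq\cdots\subseteq U_m$ such that each $\Lambda_i=U_i\setminus U_{i-1}$ meets
$Y$ and has the same kind as $\Lambda=U_m\setminus U_0$.

\emph{Building a solution.} By minimality, $Y\setminus\Lambda_1$ has a solution
$\bar g$. Let $G$ be the set of its entries, and choose $l\ge2$ with
$G\cap\Lambda_l=\emptyset$. Let $R$ be the formal disjoint union of
\begin{gather*}
R_1=(Y\cup G)\cap U_0,\qquad R_2=G\cap(U_{l-1}\setminus U_0),\qquad R_3=Y\cap\Lambda,\\
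R_4=G\cap(U_m\setminus U_l),\qquad R_5=(Y\cup G)\setminus U_m.
\end{gather*}
A \emph{placement} of $E\subseteq R$ is a map $E\to\A$ with two properties. It preserves
the type over $\bar a\bar b$ of each $E\cap R_i$. Also, for some $j_1\le\cdots\le j_4$,
the elements it sends into $U_{j_i}$ are exactly those in $R_1\cup\cdots\cup R_i$.

Any two placements of $E$ have the same type over $\bar a\bar b$. This follows from (C6)
by induction on $i$, with $\bar x$ consisting of $\bar a$ and the first $i$ parts, and
$\bar y$ consisting of $\bar b$ and the next part. Every $E$ of size at most $s$ has a
placement: fix $R_1$ and $R_5$, and move the other three parts into
$\Lambda_1,\Lambda_2,\Lambda_3$. Hence there is a unique structure on $R$ for which all
placements are embeddings. It embeds into $\A$ by Lemma~\ref{l:bounded}.

The identity is a placement of the copy of $Y$ in $R_1\cup R_3\cup R_5$. It is also a
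placement of $R\setminus R_3$, which contains a copy of $\bar g$. The latter placement
extends to any one $y\in R_3$: send $y$ to an element of $Y\cap\Lambda_l$ with the same
colour and the same type over $\bar a\bar b$. Since $\bar g$ colours that element
correctly, the copy of $\bar g$ colours $y$ correctly. So an isomorphic copy of $Y$ has
a solution, a contradiction.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of (c)$\Rightarrow$(a), with $N$ computable]
Let $\beta_\omega$ be the profile $P_\omega$, refined by giving each constant a private
mark. This colouring is definable from $\Delta$ and the atoms of $\omega$, and a
definition can be computed. Call a word \emph{good} if it has a suffix $\upsilon\varphi$,
with $|\upsilon|>0$, such that $(\A,\beta_\varphi)$ embeds into
$(\A,\beta_{\upsilon\varphi})$.

Consider the words that are not good, up to automorphisms fixing $\Delta$. They form a
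finitely branching tree under the suffix relation. An infinite branch would contradict
Lemma~\ref{l:wqo}. So, for some $N$, all words of length $N$ are good. By
Lemmas~\ref{l:bounded} and~\ref{l:decide}, we can find $N$ by testing successive lengths.

Let $\sigma\in L(\bA)$ be longer than $N$. Its last $N$ letters give a decomposition
$\sigma=\tau\upsilon\varphi$ and an embedding $\iota:\A\to\A$ that fixes $\Delta$ and
satisfies $P_{\upsilon\varphi}\circ\iota=P_\varphi$. Repeated use of
Proposition~\ref{p:transfer} yields
\begin{equation}\label{e:emb}
\iota^k(\tau\upsilon)\,\iota^{k-1}(\upsilon)\cdots\iota(\upsilon)\,\upsilon\varphi
\in L(\bA)\qquad(k\ge1).
\end{equation}

The map $\iota$ need not be onto. Let $\widehat\A$ be the direct limit of
$\A\xrightarrow{\iota}\A\xrightarrow{\iota}\cdots$, and identify $\A$ with the first copy.
Applying $\iota$ inside every copy defines an automorphism $\hat\iota$ of $\widehat\A$
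that extends $\iota$; its inverse sends $x$ in one copy to $x$ in the next. By quantifier
elimination the chain is elementary, so $\widehat\A$ is isomorphic to $\A$. By
homogeneity, we can choose an isomorphism $\eta:\widehat\A\to\A$ that fixes $\Delta$ and
the atoms of $\sigma$. Put
\[
\alpha=\eta\,\hat\iota^{-1}\eta^{-1}.
\]
This automorphism of $\A$ fixes $\Delta$. The restriction of $\eta\,\hat\iota^{-k}$ to
$\A$ is an embedding that fixes $\Delta$ and sends the word in~\eqref{e:emb} to the word
in~\eqref{e:pump}. The latter is accepted by Proposition~\ref{p:transfer}.
\end{proof}

\section{Alphabets without pumping}\label{s:conv}

In this section $\A$ is not monadically NIP. We refute (d) and (b), which completes the
proof of Theorem~\ref{t:main}.

\subsection{Paths without shortcuts}

A \emph{step} is a tuple in $\A^{m+1}$, with coordinates $0,\ldots,m$. Its first entry is
its \emph{source} and its last entry is its \emph{target}. A \emph{mixture} of some steps
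is a tuple that agrees, in each coordinate, with at least one of them. One register can
follow atoms but not tuples, so we must control mixtures. The choice of a shortest tuple
in the next proof follows an idea of~\cite{BL22}.

\begin{lemma}\label{l:path}
There are a quantifier-free formula $\vartheta$, distinct atoms $x_0,x_1,\ldots$, and
steps $e_l$ from $x_{l-1}$ to $x_l$ that satisfy $\vartheta$, with the following property.
If a mixture of these steps satisfies $\vartheta$ and leads from $x_l$ to $x_{l'}$, then
$l'\le l+1$.
\end{lemma}

\begin{proof}
Take $\bar a_i,\bar b_j,c_{ij}$ from Fact~\ref{f:BL}, and absorb any parameters of $\phi$
into the $\bar a_i$. By the product Ramsey theorem and compactness, we may assume that they
lie in $\A$ and are \emph{invariant}: applying increasing bijections of $\Q$ to the row
indices $i$ and, independently, to the column indices $j$ preserves types. A \emph{row atom}
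is an entry of some $\bar a_i$, considered together with its index and position.
\emph{Column atoms} are defined likewise.

Let $E$ consist of all column atoms and of the row atoms with index outside $(0,3)$. A tuple
$\bar x$ of row atoms with indices in $(0,3)$ is \emph{sensitive} if the type of $c_{ij}$
over $E\bar x$ varies with $i\in(0,3)$. By invariance, this does not depend on $j$, and the
empty tuple is not sensitive. The tuple $\bar a_1$ is sensitive. Let $p$ be the least length
of a sensitive tuple.

All entries of a sensitive $p$-tuple $\bar x$ have the same index. Indeed, there are $i<i'$
giving different types such that $[i,i']$ contains at most one index of $\bar x$. Enlarge
$[i,i']$ to an open subinterval of $(0,3)$ with no further index of $\bar x$, and stretch it
onto $(0,3)$. This moves $E$, and the entries of $\bar x$ outside the subinterval, into $E$.
The remaining entries become a sensitive tuple, so they make up all of $\bar x$.

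Fix a sensitive $p$-tuple, and let $\bar v_k$ be its translate to index $k$. There are a
formula $\psi$, whose parameters are row atoms with indices outside $(0,3)$, and a tuple
$\bar u_0$ of column atoms, such that $\psi(c_{i0},\bar u_0,\bar v_k)$ varies with $i$. For
$i,k\in(0,3)$, its truth value is $t_<$, $t_=$, or $t_>$, according to how $i$ compares with
$k$. These three values are not all equal. Let $\bar u_j$ be the translate of $\bar u_0$ by
$j$.

Let $V$ be a finite set of $p$-tuples of row atoms with indices in $(2,3)$ that contains an
order-preserving copy of every $p$-tuple of row atoms. Define $\gamma_\ge(z,\bar y,\bar x)$ as
\[
\neg\bigl(\psi(z,\bar y,\bar x)\leftrightarrow\psi(c_{1/2,0},\bar u_0,\bar x)\bigr)\ \wedge\
\bigwedge_{\bar v\in V}\bigl(\psi(z,\bar y,\bar v)\leftrightarrow
\psi(c_{1/2,0},\bar u_0,\bar v)\bigr).
\]
Let $i\in(1,2)$, let $\bar y$ consist of column atoms, and let $\bar x$ consist of row atoms
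with indices in $(1,2)$. We claim that $\gamma_\ge(c_{ij},\bar y,\bar x)$ forces $\bar x$ to
have a single index $k$, with $k\le i$. Otherwise $\bar x$ is not sensitive, or all its
indices exceed $i$. In both cases the first equivalence below holds. With $\bar v\in V$ the
copy of $\bar x$, the others follow from invariance and the second part of $\gamma_\ge$:
\begin{align*}
\psi(c_{ij},\bar y,\bar x)&\iff\psi(c_{1/2,j},\bar y,\bar x)\iff\psi(c_{ij},\bar y,\bar v)\\
&\iff\psi(c_{1/2,0},\bar u_0,\bar v)\iff\psi(c_{1/2,0},\bar u_0,\bar x).
\end{align*}
This contradicts the first part of $\gamma_\ge$. Note also that, for $i,k\in(1,2)$, the formula
$\gamma_\ge(c_{ij},\bar u_j,\bar v_k)$ holds exactly when the value of
$\psi(c_{ij},\bar u_j,\bar v_k)$ differs from $t_<$.

Define $\gamma_\le$ symmetrically, using $c_{5/2,0}$ and copies with indices in $(0,1)$. A
\emph{row link} from $c_{ij}$ to $c_{i'j'}$, where $i,i'\in(1,2)$, consists of tuples
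$\bar x,\bar y,\bar y'$ of the above sorts that satisfy
\[
\gamma_\ge(c_{ij},\bar y,\bar x)\wedge\gamma_\le(c_{i'j'},\bar y',\bar x).
\]
Its existence implies $i'\le i$. If $t_<\ne t_>$, a row link exists whenever $i'<i$: use
$\bar u_j,\bar u_{j'},\bar v_k$ with $i'<k<i$. Otherwise $t_=$ differs from both, and a row link
exists whenever $i'=i$. \emph{Column links} are obtained by exchanging the roles of rows and
columns.

Choose $q_{-1}<q_0<q_1<\cdots$ in $(1,2)$, and put $x_l=c_{q_lq_l}$. For $l\ge1$, choose
$y_l=c_{ij}$ with $q_{l-2}<i\le q_{l-1}$ and $q_l\le j<q_{l+1}$ so that there are a row link from
$x_{l-1}$ to $y_l$ and a column link from $y_l$ to $x_l$. Let $e_l$ list $x_{l-1}$, $y_l$, the two
links, all parameters, and $x_l$. Let $\vartheta$ be a quantifier-free form of the conjunction of
the two link formulas.

A mixture has the correct parameters and atoms of the correct sorts. If it satisfies $\vartheta$,
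it therefore gives a row link from $x_l$ to some $y_h$ and a column link from $y_h$ to $x_{l'}$.
Then $q_{h-2}<q_l$ and $q_{l'}<q_{h+1}$, so $l'\le h\le l+1$.
\end{proof}

To refute (d), let $X_n$ consist of the atoms of $e_1,\ldots,e_n$. Colour each atom by the set of
coordinates in which it occurs, and mark $x_0$ and $x_n$. An embedding of $X_n$ into $X_{n'}$
sends these steps to $n$ mixtures that satisfy $\vartheta$ and lead from $x_0$ to $x_{n'}$. Hence
$n'\le n$.

\subsection{A non-semilinear language}

A \emph{block} is a finite ordered tree whose non-root nodes lie on levels $0,\ldots,m$ and are
labelled by steps. All leaves are on level $m$. The children of a node form a \emph{list}, and the
children of the root form the \emph{top list}. The \emph{stem} of a list is obtained by omitting its
last step.

Write a block as a word with one letter per branch, from left to right. The letter contains the
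$m+1$ steps on the branch. Its label gives the first level at which the next branch departs, or says
that the block ends. The \emph{diagonal} of a letter is the step whose coordinate $h$ is taken from
the step on level $h$. Let $L$ consist of the nonempty sequences of blocks that satisfy the following
conditions.
\begin{itemize}
\item[(L1)] In each list, all steps satisfy $\vartheta$, the target of a step is the source of the
next, and the targets are distinct.
\item[(L2)] If the diagonal of a letter satisfies $\vartheta$, then its target is not the target of a
later step in the top list of that block.
\item[(L3)] If a block $B$ is immediately followed by $B'$, then each stem of $B$ is nonempty and has
the same first source and last target as the top list of $B'$. Every atom in a coordinate $h\ge1$ of a
step of this stem occurs in coordinate $h$ in every list of $B'$.
\item[(L4)] The last block has a single branch.
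\end{itemize}

The language $L$ is accepted by an automaton. The shapes of the blocks are given by the labels, and
$\vartheta$ is tested within single letters. All other requirements, including agreement of
consecutive letters on their common nodes, are checked by branching universally over a position and
one of its atoms. The branch stores that atom and runs a finite automaton that sees the following
labels and the occurrences of the stored atom.

We claim that every list of the $j$th block from the end has exactly $j$ steps. For $j=1$, this is
(L4). Let $B$ be followed by $B'$, whose top list visits $v_0,\ldots,v_j$. By (L3), a stem of $B$ leads
from $v_0$ to $v_j$ and has its targets among $v_1,\ldots,v_j$. By (L1), it has at most $j$ steps.
Consider one of its steps, from $v_i$ to $v_{i'}$, with $i<j$. This step is the diagonal of a letter of
$B'$: start at top step $i+1$, and use (L3) to choose a suitable child on every level. By (L2),
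$i'\le i+1$. So the stem has at least $j$ steps, and the claim follows.

Conversely, taking every list of the $j$th block from the end to be $e_1,\ldots,e_j$ satisfies all four
conditions, by Lemma~\ref{l:path}. Therefore
\[
|L|=\{1^{m+1}+2^{m+1}+\cdots+n^{m+1}:n\ge1\}.
\]
This set is infinite and has unbounded gaps, so it is not semilinear. Theorem~\ref{t:main} is proved.

\begin{remark}
If all relations of $\A$ are at most binary, letters with one atom suffice. Spell out each letter of $L$
atom by atom, and announce its type in the labels. The announcement can be verified by comparing pairs of
atoms, and all lengths are multiplied by a constant.
\end{remark}

\section{Proof of Theorem~\ref{t:const}}\label{s:const}

\subsection{The upper bound}

Put $d=2^n$. The proof in~\cite{Dan} shows that $N(n)\le\ell+1$, where $\ell$ is the greatest length of a
sequence $(T_i,f_i)_{0\le i<\ell}$, with $T_i\subseteq S$ and $f_i\in\{0,\ldots,i\}^{d-1}$, in which no
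$i<j$ satisfy $T_i=T_j$ and $f_i\le f_j$. We bound $\ell$ by the standard method; cf.~\cite{FFSS}.

A \emph{$k$-box} is a subset of $2^S\times\N^{d-1}$ obtained by fixing $T$ and all but $k$ coordinates of
$f$. We keep a family of boxes covering the remaining terms, starting with the $d$ boxes of full dimension.
At time $i$, remove a $k$-box containing $(T_i,f_i)$. A later term in this box is smaller than $f_i$ in some
free coordinate. So we may replace the box by at most $di$ boxes of dimension $k-1$, or by none if $k=0$.

If there are $m_k$ boxes of dimension $k$ at time $i$, put
\[
\Phi_i=A_d^{m_{d-1}}\circ\cdots\circ A_1^{m_0}(x_i),\qquad x_i=d(i+1).
\]
For $l\le k$, induction gives $A_k(x)=A_l^{e(x)}(x)$ with $e$ nondecreasing, and hence
$A_k\circ A_l\ge A_l\circ A_k$. Let $\Psi$ be the part of the composition that belongs to dimensions below
$k$. For $k\ge1$, we obtain
\[
A_{k+1}(\Psi(x_i))\ge A_k^{di+1}(\Psi(x_i))\ge A_k^{di}(\Psi(A_k(x_i)))\ge A_k^{di}(\Psi(x_{i+1})).
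\]
For $k=0$, we have $A_1(x_i)\ge x_{i+1}$. So $\Phi_i$ never increases, and
\[
\ell+1\le\Phi_\ell\le\Phi_0=A_{d+1}(d)\le\Ack(d+3).
\]

\subsection{The lower bound}

We simulate a weak computation of the Ackermann function, in the spirit of~\cite{Sch}, using almost every
subset of $S$ as a counter.

Read a word $\omega$ from right to left, and call $P_\omega(x)$ the colour of the non-constant letter $x$.
Initially all colours are $F$. A constant $\delta$ changes every colour $P$ to $\mu_\delta(P)$. A non-constant
letter of colour $Q$ changes its own colour to $\mu_=(Q)$, and the colour $P$ of every other letter to
$\mu_{\ne}(P,Q)$. In the model of~\cite{Dan}, these are arbitrary monotone maps, and $\theta_0$ is not a
constant. A monotone partial map into $2^S$ extends to a monotone total map, by taking the union of its values
below a given argument.

\emph{The colours.} Let $t=\lfloor(n-11)/4\rfloor$, and take disjoint sets $X,Y\subseteq S$ of size $t$. A
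colour is \emph{ordinary} if it meets $Y$ and does not contain $X$. List the ordinary colours as
$o_1,\ldots,o_d$ so that $o_i\subseteq o_j$ implies $i\le j$. Their number is now
\[
d=2^n(1-2^{-t})^2\ge2^n-2^{3n/4+5}.
\]
A colour is \emph{special} if it contains $X$ and avoids $Y$. Special and ordinary colours are incomparable.
Fix five further states. Their ten two-element subsets distinguish ten mutually incomparable families of special
colours. Each family is a Boolean cube of dimension $n-2t-5\ge\lceil n/2\rceil$. Split $S$ into halves $S_1,S_2$
of size at most $\lceil n/2\rceil$. From eight families, take one colour each, named $g_0,g_1,g_2,g,g',a,b,c$. In
the other two, take colours $\langle g,R\rangle$ for $R\subseteq S_1$ and $\langle c,R\rangle$ for
$R\subseteq S_2$, ordered by inclusion of $R$.

\emph{The transitions.} Put $F=g_0$ and $o_0=a$. There are constants $\delta_1,\ldots,\delta_d$.
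\[
\begin{array}{c|c|l}
\text{letter read}&\text{its new colour}&\text{changes to the other letters}\\\hline
\text{of colour }g_0&o_d&g_0\mapsto g_1\\
\text{of colour }g_1&a&g_1\mapsto g_2\\
\text{of colour }g_2&a&g_2\mapsto g\\
\text{of colour }a&b&g\mapsto g'\\
\text{of colour }g'&c&g'\mapsto g\\
\text{of colour }o_j,\ j\ge1&\emptyset&g\mapsto\langle g,o_j\cap S_1\rangle,\quad
 c\mapsto\langle c,o_j\cap S_2\rangle\\
\delta_i&&b\mapsto a,\quad\langle g,R\rangle\mapsto g\text{ if }R\supseteq o_i\cap S_1,\\
&&\langle c,R\rangle\mapsto o_{i-1}\text{ if }R\supseteq o_i\cap S_2
\end{array}
\]
In each row, the other letters keep the colours $a,b,c,o_1,\ldots,o_d$ unless a change is listed. In all remaining
cases among the named colours and $\emptyset$, the result is $\emptyset$. These maps are monotone, because different
families are incomparable. A last constant $\#$ sends the colours containing $g$ to $S$, and all others to
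$\emptyset$.

\emph{Accepted words are bounded.} Suppose that $\#\omega$ is accepted and $\omega$ contains no $\#$. After $\omega$,
the letter $\theta_0$ has colour $g$, which only unread letters can have. So the common colour of the unread letters
never became $\emptyset$. After its three initial steps, $\omega$ therefore consists of rounds of two letters. A
\emph{copying} round turns one $a$ into $b$ and creates one $c$. A \emph{firing} round erases one $o_j$ and then reads
some $\delta_i$. It turns every $b$ into $a$. It turns the letters of colour $c$ into $o_{i-1}$ only if
$o_j\supseteq o_i$, which implies $i\le j$, and otherwise erases them.

Hence the numbers of letters of colours $o_d,\ldots,o_1,a$ decrease lexicographically in every round. Up to renaming,
there are finitely many choices at each step. By K\"onig's lemma, the lengths of such words $\omega$ are bounded.

\emph{A long accepted word.} Never read $\theta_0$. Repeatedly copy until no $a$ remains, and then fire the lowest
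ordinary colour $o_j$ present, using $\delta_j$. If there were $x$ letters of colour $a$, firing $o_1$ doubles $x$,
while firing $o_j$ with $j>1$ keeps $x$ and creates $x$ letters of colour $o_{j-1}$. By induction, removing one $o_j$
together with all the ordinary colours it generates changes $x$ into $A_j(x)$. The process starts with one $o_d$ and
$x=2$. It thus gives an accepted word $\#\omega$ with $|\omega|\ge\Ack(d)$.

If $N(n)\le|\omega|$, this word could be pumped inside $\omega$. That would produce arbitrarily long accepted words of
the same form, which is impossible. Hence $N(n)>\Ack(d)$.\qed

\section{Concluding remarks}\label{s:rem}

{\bf Other symmetries.} Condition (d) makes sense for any countably infinite structure, with embeddings taken to be
restrictions of automorphisms. In this generality it still implies (a). Colouring the entries of a tuple individually
shows that there are finitely many orbits of each length. Next, consider the triples $(X,x,y)$ in which $X$ is a minimal
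finite set whose pointwise stabilizer does not send $x$ to $y$. None embeds properly into another, so the sizes of the
sets $X$ are bounded by some $k$. By induction on length, the orbits of $(k+1)$-tuples then determine all orbits. Taking
them as relations gives a structure as in Section~\ref{s:alph}, with the same automorphisms. Our proof of the full
equivalence in Theorem~\ref{t:main} does use a finite signature, and we make no claim about it for infinite signatures.

{\bf Size of the constant.} Theorem~\ref{t:const} determines the leading term of the Ackermann level for equality tests,
but not the lower-order terms. For the other monadically NIP alphabets and for timed automata, we have shown only that the
constant is computable.

\begin{thebibliography}{99}\small

\bibitem{BBKL} M.~Boja\'nczyk, L.~Braud, B.~Klin, and S.~Lasota. Towards nominal computation. In \emph{POPL}, pages
401--412, 2012.

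\bibitem{BKL} M.~Boja\'nczyk, B.~Klin, and S.~Lasota. Automata theory in nominal sets. \emph{Log. Methods Comput.
Sci.}, 10(3), 2014.

\bibitem{BL} S.~Braunfeld and M.~C. Laskowski. Characterizations of monadic NIP. \emph{Trans. Amer. Math. Soc. Ser.~B},
8:948--970, 2021. Corrigenda: ibid., 11:1226--1232, 2024.

\bibitem{BL22} S.~Braunfeld and M.~C. Laskowski. Existential characterizations of monadic NIP. arXiv:2209.05120.

\bibitem{Dan} Y.~Danieli. A pumping-like lemma for languages over infinite alphabets. arXiv:2512.23403.

\bibitem{Dan26} Y.~Danieli. Pumping constants for infinite alphabets. In \emph{AFL}, EPTCS 451, pages 104--122, 2026.

\bibitem{DL} S.~Demri and R.~Lazi\'c. LTL with the freeze quantifier and register automata. \emph{ACM Trans. Comput.
Log.}, 10(3), Article 16, 2009.

\bibitem{DuLo} M.~Dumas and A.~Lopez. Well-quasi-ordered classes of bounded clique-width. In \emph{LICS}, LIPIcs 380,
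pages 38:1--38:24, 2026.

\bibitem{DMT} J.~Duron, N.~M\"ahlmann, and S.~Toru\'nczyk. Hereditary 2-WQO graph classes have bounded clique-width.
arXiv:2607.10939.

\bibitem{FFSS} D.~Figueira, S.~Figueira, S.~Schmitz, and Ph.~Schnoebelen. Ackermannian and primitive-recursive bounds with
Dickson's lemma. In \emph{LICS}, pages 269--278, 2011.

\bibitem{GGW} J.~F. Geelen, A.~M.~H. Gerards, and G.~Whittle. Branch-width and well-quasi-ordering in matroids and graphs.
\emph{J. Combin. Theory Ser.~B}, 84:270--290, 2002.

\bibitem{Hig} G.~Higman. Ordering by divisibility in abstract algebras. \emph{Proc. London Math. Soc.~(3)}, 2:326--336,
1952.

\bibitem{Hod} W.~Hodges. \emph{Model Theory}. Cambridge University Press, 1993.

\bibitem{KF} M.~Kaminski and N.~Francez. Finite-memory automata. \emph{Theoret. Comput. Sci.}, 134:329--363, 1994.

\bibitem{Lag} J.~Lagergren. Upper bounds on the size of obstructions and intertwines. \emph{J. Combin. Theory Ser.~B},
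73:7--40, 1998.

\bibitem{LW} S.~Lasota and I.~Walukiewicz. Alternating timed automata. \emph{ACM Trans. Comput. Log.}, 9(2), Article 10,
2008.

\bibitem{NTS} R.~Nakanishi, Y.~Takata, and H.~Seki. Pumping lemmas for languages expressed by computational models with
registers. \emph{IEICE Trans. Inf. Syst.}, 106:284--293, 2023.

\bibitem{OS} S.~Oum and P.~Seymour. Approximating clique-width and branch-width. \emph{J. Combin. Theory Ser.~B},
96:514--528, 2006.

\bibitem{Pou} M.~Pouzet. Un bel ordre d'abritement et ses rapports avec les bornes d'une multirelation. \emph{C. R. Acad.
Sci. Paris S\'er. A-B}, 274:A1677--A1680, 1972.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. IV. Tree-width and well-quasi-ordering. \emph{J. Combin. Theory
Ser.~B}, 48:227--254, 1990.

\bibitem{Sch} Ph.~Schnoebelen. Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets. In
\emph{MFCS}, LNCS 6281, pages 616--628, 2010.

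\bibitem{Sim} S.~G. Simpson. Bqo theory and Fra\"{\i}ss\'e's conjecture. Chapter~9 of R.~Mansfield and G.~Weitkamp,
\emph{Recursive Aspects of Descriptive Set Theory}. Oxford University Press, 1985.

\bibitem{Tho} R.~Thomas. A Menger-like property of tree-width: the finite case. \emph{J. Combin. Theory Ser.~B},
48:67--76, 1990.

\end{thebibliography}
\end{document}
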